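\documentclass[10pt,reqno]{amsart}
\usepackage{a4wide}
\usepackage{amssymb}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}

\newtheorem{proposition}{Proposition}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}

\newcommand{\cst}{\ensuremath{\mathrm{C}^*}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\sH}{\mathsf{H}}
\DeclareMathOperator{\C}{C}
\DeclareMathOperator{\B}{B}
\DeclareMathOperator{\Pol}{Pol}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\qd}{qd}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\diag}{diag}

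\begin{document}

\title{The higher quantum spheres are not quantum groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the quantum sphere $S^n_q$ carries a compact quantum group structure only for $n=0,1,3$. This follows from a general theorem: for a compact quantum group not of Kac type with faithful Haar measure, an essential ideal of the form $\C(\TT)\otimes\cK$ is the kernel of the Kac quotient. We also show that the product of the quantum disk with a compact quantum space having a classical point is never a compact quantum group, and that $S^3_q$ has a quantum group structure different from that of every $\SU_q(2)$.
\end{abstract}

\maketitle

\section{Introduction}

The only spheres which are topological groups are $S^0$, $S^1$ and $S^3$, and no product of the closed disk with a compact manifold is a topological group. The corresponding problem for compact quantum spaces is to decide whether a given unital \cst-algebra is isomorphic to $\C(\GG)$ for some compact quantum group $\GG$ (see \cite{when} for a survey). Here $\C(\GG)$ may be any completion of the Hopf $*$-algebra $\Pol(\GG)$ to which the comultiplication extends.

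Krajczok and So{\l}tan \cite{disk} gave a negative answer for the quantum disk, that is, for the Toeplitz algebra $\cT$. With Chirvasitu they extended it to all infinite-dimensional extensions of a commutative \cst-algebra by a finite sum of algebras $\cK(\sH)$ of compact operators with $\dim\sH\geq2$ \cite{CKS}. Later they proved that $L^\infty(\GG)$ never has a direct summand $\B(\sH)$ with $\dim\sH=\infty$ \cite[Theorem 6.1]{factor}. Recently Krajczok \cite{scaling} showed that a second countable compact quantum group with inner scaling automorphisms is of Kac type.

These obstructions need either an isolated point of the spectrum or innerness of the scaling group. They stop short of ideals of the form $\C(\TT)\otimes\cK$, with $\cK=\cK(\ell^2)$, and for a good reason, pointed out in \cite{CKS}: $\C(\SU_q(2))$ has such an ideal. So does the algebra of each odd quantum sphere of Vaksman and Soibelman \cite{VS}:
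\[
0\longrightarrow\C(\TT)\otimes\cK\longrightarrow\C(S_q^{2n+1})\longrightarrow\C(S_q^{2n-1})\longrightarrow0,\qquad n\geq1.
\]

In this paper we determine what can lie above such an ideal. Let $J\subset\C(\GG)$ be the closed ideal generated by the elements $\tau_t(a)-a$, where $a\in\Pol(\GG)$ and $\tau$ is the scaling group. Then $\C(\GG)/J$ is the \cst-algebra of a compact quantum group of Kac type, called the \emph{Kac quotient} (\cite[Appendix]{bohr}, \cite[Section 2]{CKS}). We write $I^\perp$ for the annihilator of an ideal $I$.

\begin{theorem}\label{main}
Let $\GG$ be a compact quantum group with faithful Haar measure which is not of Kac type. Let $I$ be a non-zero ideal of $\C(\GG)$ isomorphic to $\C(\Omega)\otimes\cK(\sH)$, where $\Omega$ is a connected finite CW complex of dimension at most one. Then $\Omega$ is a circle, $\sH$ is infinite-dimensional and
\[
J=I\oplus(J\cap I^\perp).
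\]
In particular, an essential ideal which is a finite direct sum of ideals of this form is equal to $J$.
\end{theorem}

The Haar measure is automatically faithful when $\C(\GG)$ is of type I. Indeed, $\GG$ is then co-amenable by \cite[Section 2]{CKS}, which means that its Haar measure is faithful and its counit is bounded. Since $\cK$ has no faithful bounded trace, the case of a one-point $\Omega$ gives the theorem of \cite{disk}. The case of a circle yields the quantum version of the classical theorem on spheres. For even $n$ we mean by $S^n_q$ the quantum sphere of Hong and Szyma\'nski \cite{HS}.

\begin{corollary}\label{spheres}
Let $0<q<1$. The \cst-algebra $\C(S^n_q)$ admits a compact quantum group structure if and only if $n\in\{0,1,3\}$.
\end{corollary}

The even case follows already from \cite{factor}. The odd case is new to the best of our knowledge, as are its extensions to quantum lens spaces and graph algebras in Section \ref{graphs}. Our next result extends the theorem of \cite{disk}, which is the case $A=\CC$, in another direction.

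\begin{theorem}\label{product}
Let $A$ be a non-zero unital \cst-algebra which has a character or is of type I. Then $\cT\otimes A$ admits no compact quantum group structure. In particular, for no unital \cst-algebra $A$ is $\cT\otimes A$ the universal \cst-algebra of a compact quantum group.
\end{theorem}

Theorem \ref{main} says that a quantum group with an essential ideal $\C(\TT)\otimes\cK$ resembles $\SU_q(2)$. It cannot be sharpened to a uniqueness statement, even on the $3$-sphere.

\begin{theorem}\label{exotic}
There is a compact quantum group $\GG$ with $\C(\GG)\cong\C(S^3_q)$ which has a non-trivial one-dimensional representation. In particular $\GG$ is not isomorphic to $\SU_{q'}(2)$ for any $q'$.
\end{theorem}

The proof of Theorem \ref{main} occupies Sections \ref{first}--\ref{kac}. As in \cite{disk,CKS,factor}, we use the fact that matrix elements of representations shift the eigenspaces of the density of the Haar measure. There this leads quickly to a contradiction. Here it cannot, and we use it instead to build a substitute for highest weight theory. The top eigenspace bounds the number and the quantum dimensions of the irreducible representations with a given highest weight (Section \ref{density}). These bounds force a partial decomposition rule for tensor products (Section \ref{tensor}). That rule shows that the eigenspaces have bounded dimension on average (Section \ref{growth}), which makes the generators of $J$ Hilbert--Schmidt in the representations of $I$ (Section \ref{kac}). Theorems \ref{product} and \ref{exotic} are proved independently in the last two sections.

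We refer to \cite{NT} for compact quantum groups. All their representations are assumed unitary and finite-dimensional. The Haar measure is denoted by $h$, its modular group by $\sigma$, and $\|x\|_2=h(x^*x)^{1/2}$. We write $U^\alpha$ for a representative of $\alpha\in\Irr(\GG)$ and $U_{\xi,\eta}$ for the matrix element of a representation $U$ between vectors $\xi,\eta$.

\section{First observations}\label{first}

Until the end of Section \ref{kac} we keep the assumptions of Theorem \ref{main}. Put $M=L^\infty(\GG)$. The weak closure of $I$ is $zM$ for a central projection $z$. Faithfulness of $h$ implies that $\sH$ is separable and that
\[
zM=Z\,\bar\otimes\B(\sH),\qquad Z=L^\infty(\Omega,\nu),
\]
where $\nu$ is the probability measure proportional to the restriction of $h$ to $\C(\Omega)$. It has full support.

\subsection{Left translations}

We recall some facts from \cite[Sections 1.4 and 1.7]{NT}. Each representation $U$ comes with a positive invertible operator $\rho_U$. These operators commute with intertwiners and satisfy $\rho_{U\otimes W}=\rho_U\otimes\rho_W$. The eigenvalues of $\rho_{\overline U}$ are the inverses of those of $\rho_U$, and the quantum dimension is $\qd(U)=\Tr\rho_U=\Tr\rho_U^{-1}$. In an orthonormal basis in which $\rho_U=\diag(\rho_a)$ we have
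\begin{equation}\label{std}
\sigma_t(U_{a,b})=(\rho_a\rho_b)^{\ii t}U_{a,b},\qquad
\sum_b\rho_b^{-1}U_{a,b}^*U_{c,b}=\delta_{a,c}\,\rho_a^{-1}1.
\end{equation}
In such bases the elements $U^\alpha_{a,b}$ are pairwise orthogonal in $L^2(\GG)$, and $\|U^\alpha_{a,b}\|_2^2=\rho_a^{-1}/\qd(\alpha)$. Since $\tau_t(U_{a,b})=(\rho_a/\rho_b)^{\ii t}U_{a,b}$, the ideal $J$ is generated by the $U_{a,b}$ with $\rho_a\neq\rho_b$.

The eigenvalues of all the $\rho_U$ form a subgroup $\Lambda$ of $\mathbb{R}_{>0}$, which is non-trivial because $\GG$ is not of Kac type. Give $\Lambda$ the discrete topology. Its dual $F$ is a non-trivial connected compact group. The formula
\[
L_\chi(U_{a,b})=\chi(\rho_a)U_{a,b},\qquad\chi\in F,
\]
defines an action of $F$ on $\Pol(\GG)$ by $h$-preserving $*$-automorphisms. It extends to continuous actions on $\C(\GG)$ and $M$.

The ideal $I$ is generated by a projection $p$. For $\chi$ near $1$ we have $\|L_\chi(p)-p\|<1$, so $L_\chi(p)$ is unitarily equivalent to $p$ and $L_\chi(I)=I$. Since $F$ is connected, $I$ is invariant under all of $F$. Thus $F$ acts continuously on $\Omega$.

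\subsection{$\Omega$ is a circle}

The computation in the next proof is a variant of the one in \cite{scaling}.

\begin{lemma}\label{finite}
The kernel $F_0$ of the action of $F$ on $\Omega$ is finite.
\end{lemma}

\begin{proof}
Let $E_{k,l}$ be matrix units of $\B(\sH)$. For $\chi\in F_0$ put $y=\sum_kL_\chi(E_{k,1})E_{1,k}\in zM$. This is a contraction. We have $yx=L_\chi(x)y$ for $x=E_{k,l}$, for $x\in Z$ and for $x\in(1-z)M$, hence for all $x\in M$. As $\chi\to1$, $yE_{k,k}=L_\chi(E_{k,1})E_{1,k}\to E_{k,k}$ strongly, so $y\to z$ strongly. Therefore $h(y)\neq0$ for $\chi\in F_0$ near $1$.

For any representation $U$, the relation $U_{a,b}\,y=\overline{\chi(\rho_a)}\,yU_{a,b}$ and the KMS condition give
\[
h(y)\sum_a\rho_a^{-1}\overline{\chi(\rho_a)}
=\sum_{a,b}\rho_a^{-1}h(U_{a,b}\,yU_{a,b}^*)
=\sum_{a,b}\rho_b\,h(yU_{a,b}^*U_{a,b})=h(y)\qd(U).
\]
If $h(y)\neq0$, this forces $\chi(\rho_a)=1$ for all $U$ and $a$, that is, $\chi=1$. So the compact group $F_0$ is discrete.
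\end{proof}

\begin{proposition}\label{circle}
$\Omega$ is a circle on which $F$ acts transitively, and $\Lambda=r^\ZZ$ for some $0<r<1$.
\end{proposition}

\begin{proof}
By Lemma \ref{finite} the action on $\Omega$ is non-trivial. If $\Omega$ were not a circle, $F$ would fix the points of valence different from $2$ and preserve each of the remaining open intervals. But a connected compact group acts trivially on an interval, since it preserves the order and so fixes the largest point of each orbit. Hence $\Omega$ is a circle.

Each orbit is compact, connected and homogeneous, so it is a point or all of $\Omega$. The action is therefore transitive, and $F/F_0$ is homeomorphic to a circle, hence isomorphic to $\TT$. Dually, the torsion-free group $\Lambda$ has an infinite cyclic subgroup of finite index, so it is infinite cyclic.
\end{proof}

From now on we write $\rho_a=r^{\mu_a}$ and call $\mu_a\in\ZZ$ the \emph{weight} of the $a$-th basis vector. We identify $F$ with $\TT$ so that $L_t(U_{a,b})=t^{\mu_a}U_{a,b}$, and say that $x\in M$ has \emph{degree} $k$ if $L_t(x)=t^kx$ for all $t\in\TT$. Let $\kappa=|F_0|$. The measure $\nu$ is invariant, so $Z$ is generated by a unitary $\zeta$ of degree $\kappa$, and the homogeneous elements of $Z$ are the scalar multiples of the powers of $\zeta$.

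\section{The density of the Haar measure}\label{density}

Let $\Tr_Z$ be the $Z$-valued trace $\id\otimes\Tr$ on $zM$, and write $\Tr=\nu\circ\Tr_Z$. On $zM$ we have $h=\Tr(\varrho\,\cdot\,)$ and $\sigma_t=\operatorname{Ad}\varrho^{\ii t}$ for a positive non-singular operator $\varrho$ affiliated with $zM$.

The automorphisms $L_t$ commute with $\Tr_Z$ and preserve $h$ and $\nu$, so they fix $\varrho$. Hence the value of $\Tr_Z$ on the spectral projection of $\varrho$ for $(\lambda,\infty)$ is a constant function. It is an integer not exceeding $1/\lambda$. It follows that $\varrho$ is bounded and that its non-zero spectrum consists of isolated eigenvalues. For $t_0=2\pi/\log r$ we have $\sigma_{t_0}=\id$, so $\varrho^{\ii t_0}$ is an invariant element of $Z$, that is, a scalar. Consequently
\[
\varrho=\lambda_0\sum_{j\geq0}r^je_j,\qquad\sum_{j\geq0}e_j=z,\qquad\Tr_Z(e_j)=d_j\in\ZZ_+,\qquad d_0>0,
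\]
where the $e_j$ are $L$-invariant projections in the centralizer of $h$. Put $e=e_0$, and $e_j=0$ for $j<0$. By \eqref{std},
\begin{equation}\label{shift}
U_{a,b}\,e_j=e_{j+\mu_a+\mu_b}U_{a,b},\qquad j\in\ZZ.
\end{equation}
Let $M_{j,k}$ be the space of elements of degree $k$ in $e_jMe$.

\begin{lemma}\label{Mjk}
We have $M_{j,k+\kappa}=\zeta M_{j,k}$ and $\sum_{k=0}^{\kappa-1}\dim M_{j,k}=d_0d_j$. The space $M_{j,k}$ is spanned by the elements $U_{a,b}e$ with $\mu_a=k$ and $\mu_b=j-k$.
\end{lemma}

\begin{proof}
The first equality is clear. The space $e_jMe$ consists of the bounded measurable sections of a field of Hilbert spaces of dimension $d_0d_j$ over $\Omega$, with pointwise scalar product $\Tr_Z(x^*y)$. For $x\in M_{j,k}$ and $y\in M_{j,l}$ this scalar product has degree $l-k$. It is thus constant if $l=k$, and zero if $0<|l-k|<\kappa$. So orthogonal bases of $M_{j,0},\dotsc,M_{j,\kappa-1}$ together form a pointwise orthogonal family of sections of constant non-zero length. The $Z$-module which they generate contains all homogeneous elements, so it is all of $e_jMe$. Hence the family has exactly $d_0d_j$ members.

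The spaces $M_{j,k}$ are finite-dimensional and pairwise orthogonal in $L^2(\GG)$. By \eqref{shift}, $U_{a,b}e\in M_{\mu_a+\mu_b,\,\mu_a}$. The last claim now follows from the density of $\Pol(\GG)e$ in $Me$ for $\|\cdot\|_2$.
\end{proof}

\begin{lemma}\label{corner}
Let $\ell$ be the highest weight of a representation $U$. Then its lowest weight is $-\ell$, and both have the same multiplicity. The elements $U_{a,b}$ with $\mu_a=\ell$ and $\mu_b=-\ell$ lie in the centralizer of $h$ and commute with $e$, and the matrix $(U_{a,b}e)_{\mu_a=\ell,\,\mu_b=-\ell}$ is unitary over $eMe$.
\end{lemma}

\begin{proof}
By \eqref{shift}, $U_{a,b}e=0$ if $\mu_a+\mu_b<0$, and $U_{a,b}^*e=0$ if $\mu_a+\mu_b>0$. Let $-\ell'$ be the lowest weight. The identity $\sum_aU_{a,b}^*U_{a,b}e=e$ for $\mu_b=-\ell'$ shows that $\ell\geq\ell'$. The identity $\sum_bU_{a,b}U_{a,b}^*e=e$ for $\mu_a=\ell$ shows that $\ell'\geq\ell$.

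So $\ell=\ell'$, and in both sums only the terms with $\mu_a=\ell$, $\mu_b=-\ell$ survive. These $U_{a,b}$ are $\sigma$-invariant and commute with $e$ by \eqref{shift}. The same holds for the sums expressing the orthogonality of distinct columns and rows, so the matrix is unitary. It is a square matrix because $eMe$ is finite.
\end{proof}

For $\alpha\in\Irr(\GG)$ let $\ell_\alpha\geq0$ be its highest weight and $m_\alpha$ the multiplicity of that weight. Put
\[
\delta_\alpha=r^{\ell_\alpha}\qd(\alpha)=\sum_ar^{\ell_\alpha-\mu_a}\geq m_\alpha\geq1.
\]

\begin{proposition}\label{bessel}
With $C=d_0^2/h(e)$ we have $\sum_{\ell_\alpha=n}m_\alpha\delta_\alpha\leq C$ for every $n$.
\end{proposition}

\begin{proof}
The vectors $\delta_\alpha^{1/2}U^\alpha_{a,b}$ with $\ell_\alpha=\mu_a=-\mu_b=n$ are orthonormal in $L^2(\GG)$. Multiplication by $e$ on either side is an orthogonal projection of $L^2(\GG)$, so the projection of $U^\alpha_{a,b}$ onto $M_{0,n}$ is $U^\alpha_{a,b}e$. By Lemma \ref{corner}, $\sum_{a,b}\|U^\alpha_{a,b}e\|_2^2=m_\alpha h(e)$. Bessel's inequality and Lemma \ref{Mjk} now give
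\[
h(e)\sum_{\ell_\alpha=n}m_\alpha\delta_\alpha\leq\dim M_{0,n}\leq d_0^2.\qedhere
\]
\end{proof}

In particular $m_\alpha\leq C$ and $\delta_\alpha\leq C$, and at most $C$ classes have a given highest weight.

\section{Tensor products and highest weight vectors}\label{tensor}

Fix a representation $V$ equivalent to its conjugate. Let $\ell_V$ be its highest weight and $v_\mu=v_{-\mu}$ the multiplicity of the weight $\mu$. Let $N_{\alpha,\beta}$ be the multiplicity of $\beta$ in $V\otimes U^\alpha$. By Frobenius reciprocity $N_{\alpha,\beta}=N_{\beta,\alpha}$, and comparing weights we see that $N_{\alpha,\beta}=0$ unless $|\ell_\alpha-\ell_\beta|\leq\ell_V$.

On the space of $V\otimes U^\alpha$ let $P_\beta$ be the projection onto the isotypic component of type $\beta$, and put $Q_n=\sum_{\ell_\beta=n}P_\beta$. These projections preserve weights.

We show that tensoring with a highest weight vector of a large representation almost produces highest weight vectors. For $q$-deformations this is familiar from crystal bases. Our proof is a flux estimate for the random walk on $\Irr(\GG)$ with transition probabilities $N_{\alpha,\beta}\qd(\beta)/(\qd(V)\qd(\alpha))$, which is studied in \cite{Izumi}.

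\begin{proposition}\label{flux}
There are numbers $\varepsilon_\alpha\geq0$ with $\sum_\alpha\varepsilon_\alpha<\infty$ such that
\[
\bigl\|(1-Q_{\ell_\alpha+\mu})(\xi\otimes w)\bigr\|^2\leq\varepsilon_\alpha
\]
whenever $\xi$ is a unit vector of weight $\mu$ for $V$ and $w$ is a unit vector of weight $\ell_\alpha$ for $U^\alpha$.
\end{proposition}

\begin{proof}
Complete $\xi$ to an orthonormal basis $(\xi_a)$ of weight vectors and put $p_{a,\beta}=\|P_\beta(\xi_a\otimes w)\|^2$. Then $\sum_\beta p_{a,\beta}=1$, and $p_{a,\beta}=0$ unless $\ell_\beta\geq\ell_\alpha+\mu_a$.

By the second formula in \eqref{std}, the partial trace $(\Tr(\rho_V^{-1}\cdot)\otimes\id)(P_\beta)$ is a self-intertwiner of $U^\alpha$, hence a scalar. Applying $\Tr(\rho_{U^\alpha}^{-1}\cdot)$ determines this scalar. Evaluating on $w$ we get
\[
\sum_ar^{-\mu_a}p_{a,\beta}=N_{\alpha,\beta}\frac{\qd(\beta)}{\qd(\alpha)}.
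\]
Consider the following sum of non-negative terms:
\[
\eta_\alpha=\sum_{a,\beta}r^{\mu_a}\bigl(1-r^{2(\ell_\beta-\ell_\alpha-\mu_a)}\bigr)p_{a,\beta}.
\]
It is at least $r^{\ell_V}(1-r^2)\|(1-Q_{\ell_\alpha+\mu})(\xi\otimes w)\|^2$. Since $\sum_ar^{\mu_a}=\qd(V)=\sum_\beta N_{\alpha,\beta}\qd(\beta)/\qd(\alpha)$, we have
\[
\eta_\alpha=\sum_\beta N_{\alpha,\beta}\frac{\qd(\beta)}{\qd(\alpha)}\bigl(1-r^{2(\ell_\beta-\ell_\alpha)}\bigr).
\]
In particular $\eta_\alpha$ does not depend on $\xi$ or $w$, and
\[
\delta_\alpha^2\eta_\alpha=\sum_\beta N_{\alpha,\beta}\qd(\alpha)\qd(\beta)\bigl(r^{2\ell_\alpha}-r^{2\ell_\beta}\bigr).
\]
The summand is antisymmetric in $\alpha$ and $\beta$. When we sum over the finitely many $\alpha$ with $\ell_\alpha\leq n$, only the pairs with $\ell_\alpha\leq n<\ell_\beta$ remain. Dropping the terms $-r^{2\ell_\beta}$ and using Proposition \ref{bessel}, we obtain
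\[
\sum_{\ell_\alpha\leq n}\delta_\alpha^2\eta_\alpha\leq\qd(V)\sum_{n-\ell_V<\ell_\alpha\leq n}\delta_\alpha^2\leq\qd(V)\,\ell_V\,C^2.
\]
The bound is independent of $n$ and $\delta_\alpha\geq1$, so we may take $\varepsilon_\alpha=r^{-\ell_V}(1-r^2)^{-1}\eta_\alpha$.
\end{proof}

\begin{corollary}\label{rule}
If $\ell_\alpha$ is large enough, then for all $\mu\in\ZZ$
\begin{equation}\label{brauer}
\sum_{\ell_\beta=\ell_\alpha+\mu}N_{\alpha,\beta}\,m_\beta\geq v_\mu m_\alpha.
\end{equation}
Moreover, every sufficiently large integer is the highest weight of an irreducible representation.
\end{corollary}

\begin{proof}
The vectors $\xi\otimes w$ of Proposition \ref{flux} span a space of dimension $v_\mu m_\alpha\leq C\dim V$. On it the square of the Hilbert--Schmidt norm of $1-Q_{\ell_\alpha+\mu}$ is at most $C\varepsilon_\alpha\dim V$, which is less than $1$ for large $\ell_\alpha$. Then $Q_{\ell_\alpha+\mu}$ maps this space injectively into the vectors of weight $\ell_\alpha+\mu$ in the range of $Q_{\ell_\alpha+\mu}$. These form a space whose dimension is the left-hand side of \eqref{brauer}.

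Since $r\in\Lambda$, we may take $V$ with $v_1>0$. Then \eqref{brauer} shows that $\ell_\alpha+1$ is a highest weight whenever $\ell_\alpha$ is large. Tensor powers of $V$ show that highest weights are unbounded, and the last claim follows.
\end{proof}

\section{Growth of the eigenspaces of $\varrho$}\label{growth}

For $n,j\geq0$ let $R_{n,j}$ be the span of the elements $U^\beta_{a,b}$ with $\ell_\beta=\mu_a=n$ and $\mu_b=j-n$.

\begin{lemma}\label{embed}
For each $j$ we have $d_j\leq\kappa C\dim R_{n,j}$ for all sufficiently large $n$.
\end{lemma}

\begin{proof}
By Lemma \ref{Mjk} there is $k$ with $\dim M_{j,k}\geq d_j/\kappa$, and $M_{j,k}$ has a basis of elements $V_{\xi,\xi'}e$, where $\xi$ and $\xi'$ are unit vectors of weights $k$ and $j-k$. By taking direct sums we can use a single self-conjugate $V$ for the whole basis.

For large $n$, Corollary \ref{rule} provides $\alpha$ with $\ell_\alpha=n-k$. Put $W=U^\alpha$ and $m=m_\alpha\leq C$. Choose a unit vector $w$ of highest weight and an orthonormal basis $w_1,\dotsc,w_m$ of the lowest weight space. The map
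\[
\Phi\colon M_{j,k}\ni x\longmapsto(xW_{w,w_b})_{b=1}^m\in L^2(\GG)^m
\]
is isometric, since by Lemma \ref{corner}
\[
\sum_b\|xW_{w,w_b}\|_2^2=h\Bigl(x^*x\,e\sum_bW_{w,w_b}W_{w,w_b}^*\Bigr)=h(x^*x).
\]
For a basis element $x=V_{\xi,\xi'}e$ we have $xW_{w,w_b}=(V\otimes W)_{\xi\otimes w,\,\xi'\otimes w_b}\,e$. Replace $\xi\otimes w$ by $Q_n(\xi\otimes w)$. By Proposition \ref{flux} this changes the matrix element by at most $\varepsilon_\alpha^{1/2}$ in norm. The new matrix element lies in $R_{n,j}$, because $\xi\otimes w$ has weight $n$ and $\xi'\otimes w_b$ has weight $j-n$.

Extending linearly, we obtain a map $\Phi'\colon M_{j,k}\to(R_{n,j}e)^m$. The basis is fixed, $m\leq C$ and $\varepsilon_\alpha\to0$, so $\|\Phi-\Phi'\|\to0$ as $n\to\infty$. Thus $\Phi'$ is injective for large $n$, and $\dim M_{j,k}\leq C\dim R_{n,j}$.
\end{proof}

\begin{proposition}\label{linear}
There is a constant $C'$ such that $\sum_{j\geq0}d_js^j\leq C'/(1-s)$ for all $0<s<1$.
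\end{proposition}

\begin{proof}
For a representation $U$ put $\ch_U(s)=\sum_as^{\mu_a}$. This is additive on direct sums and multiplicative on tensor products. Let
\[
g_n(s)=\sum_{j\geq0}s^j\dim R_{n,j}=s^n\sum_{\ell_\alpha=n}m_\alpha\ch_\alpha(s),
\]
with $g_n=0$ for $n<0$. Fix a self-conjugate $V$ with $v_1>0$. Choose $n_0\geq0$ so that \eqref{brauer} holds for all classes of highest weight at least $n_0-\ell_V$. For $n\geq n_0$, the symmetry of $N$ and \eqref{brauer} applied to $\beta$ give
\[
\ch_V(s)\,g_n(s)=s^n\sum_\beta\ch_\beta(s)\sum_{\ell_\alpha=n}N_{\beta,\alpha}m_\alpha\geq\sum_\mu v_\mu s^\mu g_{n-\mu}(s).
\]
Fix $s$ and put $p_\mu=v_\mu s^\mu/\ch_V(s)$. These numbers sum to $1$, and the sequence $y_n=g_n(s)$ satisfies
\begin{equation}\label{super}
y_n\geq\sum_\mu p_\mu y_{n-\mu},\qquad n\geq n_0.
\end{equation}
Constant sequences satisfy \eqref{super} with equality. So does $y_n=s^{2n}$, because $v_\mu=v_{-\mu}$.

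Take any $0<\gamma<\liminf_ng_n(s)$ and consider
\[
y_n=g_n(s)-\gamma\bigl(1-s^{2(n-n_0+1)}\bigr).
\]
This sequence satisfies \eqref{super}. It is non-negative for $n<n_0$ and positive for large $n$. If it had a negative value, then at the largest $n$ where it attains its minimum \eqref{super} would fail, since $p_{-1}>0$ and $y_{n+1}>y_n$. Hence $y_{n_0}\geq0$, that is, $\gamma(1-s^2)\leq g_{n_0}(s)\leq g_{n_0}(1)$. By Lemma \ref{embed} and Fatou's lemma,
\[
\sum_jd_js^j\leq\kappa C\liminf_ng_n(s)\leq\frac{\kappa C\,g_{n_0}(1)}{1-s^2}.
\]
The integer $n_0$ does not depend on $s$, which completes the proof.
\end{proof}

\section{The quotient is of Kac type}\label{kac}

Bounded traces vanish on $J$ (cf.~\cite[Appendix]{bohr}). The next proposition is a quantitative form of this fact.

\begin{proposition}\label{HS}
If $\mu_a\neq\mu_b$, then $\Tr(zU_{a,b}^*U_{a,b})<\infty$. If moreover $\dim\sH<\infty$, then $zU_{a,b}=0$.
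\end{proposition}

\begin{proof}
For $0<s<1$ define a positive functional $\psi_s(x)=\sum_js^j\Tr(e_jx)$ on $M$. Put $Z_s=\psi_s(1)=\sum_jd_js^j$ and $t_{a,b}=\psi_s(U_{a,b}^*U_{a,b})\in[0,Z_s]$. By \eqref{shift}, $\psi_s(U_{a,b}U_{a,b}^*)=s^{\mu_a+\mu_b}t_{a,b}$. Unitarity of $U$ and \eqref{std} therefore give
\[
\sum_at_{a,b}=Z_s,\qquad\sum_bs^{\mu_a+\mu_b}t_{a,b}=Z_s,\qquad\sum_br^{\mu_a-\mu_b}t_{a,b}=Z_s.
\]
By the first and third identities, $\sum_{a,b}(r^{\mu_a-\mu_b}-1)t_{a,b}=0$. By the first and second,
\[
\sum_{a,b}(\mu_a-\mu_b)t_{a,b}=\sum_{a,b}\mu_a\bigl(1-s^{\mu_a+\mu_b}\bigr)t_{a,b}.
\]
With $\vartheta(n)=r^n-1-n\log r$ we conclude that
\[
\sum_{a,b}\vartheta(\mu_a-\mu_b)\,t_{a,b}=O\bigl((1-s)Z_s\bigr)\qquad\text{as }s\to1.
\]
The right-hand side is bounded by Proposition \ref{linear}, and it tends to $0$ if $\dim\sH=\sum_jd_j$ is finite. Since $\vartheta(0)=0$, $\vartheta(n)>0$ for $n\neq0$, and $t_{a,b}$ increases to $\Tr(zU_{a,b}^*U_{a,b})$, both claims follow.
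\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Proposition \ref{circle} shows that $\Omega$ is a circle. Lemma \ref{corner}, applied to a representation with positive highest weight, shows that $zJ\neq0$. So $\dim\sH=\infty$ by Proposition \ref{HS}. Furthermore $J\cap I$ is a non-zero $L$-invariant ideal of $I$. As the action on $\Omega$ is transitive, we get $I\subset J$.

For $\omega\in\Omega$ let $\pi_\omega$ be the representation of $\C(\GG)$ on $\sH$ which extends evaluation at $\omega$. For $x\in\C(\GG)$ the element $zx\in Z\,\bar\otimes\B(\sH)$ is the function $\omega\mapsto\pi_\omega(x)$. Let $\mu_a\neq\mu_b$. By Proposition \ref{HS}, $\pi_\omega(U_{a,b})$ is compact for at least one $\omega$.

Choose an approximate unit $(f_n)$ of $I$ consisting of $L$-invariant elements. The element $(1-f_n)U_{a,b}$ is homogeneous, so by transitivity $\|\pi_\omega((1-f_n)U_{a,b})\|$ does not depend on $\omega$. It tends to $0$ at any point where $\pi_\omega(U_{a,b})$ is compact. Hence $zU_{a,b}=\lim_nf_nU_{a,b}\in I$.

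The set $\{x\in\C(\GG):zx\in I\}$ is a closed ideal, so it contains $J$. Writing $x=zx+(x-zx)$ for $x\in J$, we obtain $J=I\oplus(J\cap I^\perp)$.

Finally, let $I_1\oplus\dotsb\oplus I_N$ be an essential ideal with summands as in the theorem, and let $z_1,\dotsc,z_N$ be the corresponding central projections. Each $I_k$ is contained in $J$. For $x\in J$ the element $x-\sum_kz_kx\in\C(\GG)$ annihilates every $I_k$, so it is zero. Thus $J=I_1\oplus\dotsb\oplus I_N$.
\end{proof}

\section{Graph algebras and quantum spheres}\label{graphs}

Let $E$ be a finite directed graph in which distinct cycles have no common vertex. We use the conventions of \cite{BPRS} and the following standard facts (see \cite{BPRS,Raeburn}). Let $I_E\subset\cst(E)$ be the ideal generated by the sinks and the vertices lying on cycles without exit.
\begin{itemize}
\item $I_E$ is essential, because every vertex connects to one of these vertices. It is a finite direct sum, with one summand $\cK(\sH)$ for each sink and one summand $\C(\TT)\otimes\cK(\sH)$ for each cycle without exit.
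\item $\cst(E)/I_E$ is the algebra of the graph obtained by deleting the saturation of this set of vertices. By induction, $\cst(E)$ is of type I.
\item A cycle with an exit produces an infinite projection, so a graph algebra with a faithful trace has no such cycle.
\end{itemize}

\begin{corollary}\label{graph}
Suppose that $\cst(E)$ admits a compact quantum group structure and that some cycle of $E$ has an exit. Then $E$ has no sinks, and no cycle with an exit can be reached from another cycle.
\end{corollary}

\begin{proof}
Let $\cst(E)=\C(\GG)$. This algebra is of type I, so $h$ is faithful. It has no faithful trace, so $\GG$ is not of Kac type. By Theorem \ref{main} there are no sinks and $I_E=J$.

The Kac quotient $\cst(E)/I_E$ is also of type I, so its Haar measure is a faithful trace. Hence no cycle of the quotient graph has an exit. Now the deleted set of vertices is hereditary and contains no vertex of a cycle with an exit. A path from one cycle to another cycle with an exit would therefore survive in the quotient graph, and would give the first cycle an exit there.
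\end{proof}

\begin{proof}[Proof of Corollary \ref{spheres}]
By \cite{HS}, $\C(S_q^{2n-1})$ is the algebra of the graph with vertices $1,\dotsc,n$ and one edge from $i$ to $j$ for each $i\leq j$. The graph of $\C(S_q^{2n})$ has two additional sinks, each receiving an edge from each of the vertices $1,\dotsc,n$.

Corollary \ref{graph} excludes $S_q^{2n}$ for $n\geq1$ because of the sinks. It excludes $S_q^{2n-1}$ for $n\geq3$, because the loop at $2$ has an exit and can be reached from the loop at $1$. The remaining spheres are $\ZZ/2\ZZ$, $\TT$ and $\SU_q(2)$.
\end{proof}

The same argument excludes the quantum lens spaces $L_q(p;m_1,\dotsc,m_n)$ with $n\geq3$ and all $m_i$ coprime to $p$. By \cite{lens} their graphs have vertices $1,\dotsc,n$, one loop at each vertex, and edges from $i$ to $j\neq i$ exactly when $i<j$.

\section{The quantum disk is not a direct factor}

In this section we prove Theorem \ref{product}. Assume that $\C(\GG)=\cT\otimes A$. If $A$ is of type I, then so is $\C(\GG)$, and $\GG$ is co-amenable. If $\GG$ is co-amenable or $\C(\GG)$ is universal, the counit gives a character of $A$. So it suffices to treat the case when $A$ has a character.

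The characters of $\C(\GG)$ then form a non-empty closed subsemigroup $\widetilde\GG$ of the compact group of $*$-characters of $\Pol(\GG)$. Such a subsemigroup is a group. It acts continuously on $\C(\GG)$ by the automorphisms $L_\chi=(\chi\otimes\id)\Delta$.

As a space, $\widetilde\GG$ is the product of the circle $\partial$ of characters of $\cT$ and the character space of $A$. Let $\Gamma=\partial\times\{\omega_0\}$ be the circle which contains the counit $\epsilon$, and put $\theta=\id\otimes\omega_0\colon\C(\GG)\to\cT$.

\begin{lemma}\label{boundary}
$\Gamma$ is a subgroup of $\widetilde\GG$, and $L_\chi(\ker\theta)=\ker\theta$ for $\chi\in\Gamma$.
\end{lemma}

\begin{proof}
Let $p=p_0\otimes1$, where $p_0\in\cK$ is a projection of rank one. The characters $\chi$ for which $L_\chi(p)$ is unitarily equivalent to $p$ form an open subgroup. It contains $\Gamma$, which is connected.

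So for $\chi\in\Gamma$ the irreducible representation $\theta\circ L_\chi$ maps $p$ to a projection of rank one. Its restriction to $\cK\otimes A$ is thus equivalent to $\id\otimes\omega$ for a character $\omega$ of $A$. The same then holds on all of $\cT\otimes A$.

The characters which vanish on $\ker(\theta\circ L_\chi)$ are the $c\circ L_\chi=\chi*c$ with $c\in\Gamma$. Hence $\chi*\Gamma=\partial\times\{\omega\}$. This set contains $\chi=\chi*\epsilon\in\Gamma$, so $\omega=\omega_0$. Therefore $\chi*\Gamma=\Gamma$ and $\ker(\theta\circ L_\chi)=\ker\theta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{product}]
Identify the group $\Gamma$ with $\TT$. By Lemma \ref{boundary}, $L$ induces an action of $\TT$ on $\cT$, which acts by translations on $\cT/\cK=\C(\Gamma)$. Projective representations of $\TT$ lift, so the action is implemented by a unitary representation of $\TT$ on $\ell^2$. Let $\ell^2=\bigoplus_{j\in\ZZ}\sH_j$ be its weight decomposition. An element of $\cT$ of degree $k$ maps $\sH_j$ into $\sH_{j+k}$.

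By averaging, choose $x\in\cT$ of degree $1$ whose symbol is the function $t\mapsto t$. This symbol is a homeomorphism $\partial\to\TT$, so $x$ is Fredholm of index $\pm1$. Hence
\[
P(y)=\sum_j\ind(x\colon\sH_j\to\sH_{j+1})\,y^j
\]
is a Laurent polynomial with $P(1)=\pm1$. Write $x^k=(x^*)^{-k}$ for $k<0$. Additivity of the index gives
\begin{equation}\label{index}
\sum_j\ind(x^k\colon\sH_j\to\sH_{j+k})\,y^j=P(y)\,\frac{1-y^{-k}}{1-y^{-1}},\qquad k\in\ZZ.
\end{equation}

Let $U$ be an $n$-dimensional representation of $\GG$. Choose a basis in which its restriction to $\Gamma$ is $\diag(t^{k_1},\dotsc,t^{k_n})$. The $a$-th row of $u=(\id\otimes\theta)U$ consists of elements of degree $k_a$. So for each $j$ the unitary $u$ maps $\sH_j^{\,n}$ onto $\bigoplus_a\sH_{j+k_a}$. The operator $\diag(x^{k_1},\dotsc,x^{k_n})$ acts between the same spaces, and it differs from $u$ by a compact operator because the symbols agree. Therefore
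\[
\sum_a\ind(x^{k_a}\colon\sH_j\to\sH_{j+k_a})=0\qquad\text{for all }j.
\]
By \eqref{index} and $P\neq0$ we get $\sum_a(1-y^{-k_a})=0$, so all $k_a$ vanish. Thus every element of $\Gamma$ agrees with $\epsilon$ on $\Pol(\GG)$, which is impossible since $\Gamma$ is a circle.
\end{proof}

\section{Another group structure on the quantum $3$-sphere}

By the graph description used in Section \ref{graphs}, $\C(S^3_q)$ is the universal unital \cst-algebra generated by a projection $e$ and elements $s,v,w$ such that
\begin{equation}\label{CK}
w^*w=ww^*=v^*v=e,\qquad s^*s=ss^*+vv^*=1-e.
\end{equation}
Put $f=vv^*$ and $g=ss^*$. Then $e,f,g$ are orthogonal projections with sum $1$, and $w=ewe$, $v=fve$, $s=gs(1-e)$. Let $x=(\sqrt5-1)/2$, so that $x+x^2=1$, and define
\begin{equation}\label{V}
V=\begin{pmatrix}
s^*&\sqrt x\,v^*&x\,w^*\\
wv^*&g-xf&\sqrt x\,vw^*\\
w&v&s
\end{pmatrix}.
\end{equation}
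Using \eqref{CK} and $x+x^2=1$ one checks directly that $V$ is unitary. We will show that it is the fundamental representation of a compact quantum group.

Let $(\rho_1,\rho_2,\rho_3)=(x^{-1},1,x)$ and define elements of $M_3(\CC)$ by
\[
D=\diag(-1,1,1),\qquad T_1=E_{1,2},\qquad T_2=\diag(0,-x,1),\qquad T_3=\sqrt x\,E_{2,1}.
\]
Let $B$ be the universal unital \cst-algebra generated by the entries of a unitary $3\times3$ matrix $U$ subject to the relations
\begin{align}
U_{a,b}^*&=(\rho_b/\rho_a)^{1/2}\,U_{4-a,4-b},\label{R1}\\
U(D\otimes1)U^*&=D\otimes u\quad\text{for some }u\in B,\label{R2}\\
U(T_b\otimes1)U^*&=\sum_aT_a\otimes U_{a,b},\qquad b=1,2,3.\label{R3}
\end{align}
The matrix $\bigl(\sum_cU_{a,c}\otimes U_{c,b}\bigr)$ satisfies the same relations, with $u\otimes u$ in place of $u$. By \eqref{R1} the matrix $(U_{a,b}^*)$ is similar to $U$, hence invertible. So $B=\C(\GG)$ for a compact matrix quantum group $\GG$ \cite{Wor}, and $\Delta(u)=u\otimes u$.

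Relations \eqref{R2} and \eqref{R3} make $\GG$ act on $M_2(\CC)\oplus\CC$, preserving the subalgebra spanned by $1$ and $D$. Quantum symmetry groups of such inclusions were introduced by Banica \cite{Banica}, whose construction lies behind this example. Our point is the identification of the \cst-algebra.

\begin{lemma}\label{Vrel}
The matrix $V$ satisfies \eqref{R1}--\eqref{R3}, with $u=1-2e$.
\end{lemma}

\begin{proof}
Relation \eqref{R1} can be read off from \eqref{V}. Relation \eqref{R2} with $u=1-2e$ says that $eV_{a,b}=V_{a,b}$ when exactly one of $a,b$ equals $1$, and $eV_{a,b}=0$ otherwise. This is also clear from \eqref{V}. Multiplying out, we find
\begin{align*}
V(T_1\otimes1)V^*=\bigl(V_{a,1}V_{b,2}^*\bigr)&=
\begin{pmatrix}0&s^*&0\\\sqrt x\,w&-x\,wv^*&0\\0&0&wv^*\end{pmatrix},\\
V(T_2\otimes1)V^*=\bigl(V_{a,3}V_{b,3}^*-xV_{a,2}V_{b,2}^*\bigr)&=
\begin{pmatrix}0&\sqrt x\,v^*&0\\\sqrt x\,v&-x(g-xf)&0\\0&0&g-xf\end{pmatrix}.
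\end{align*}
These are the relations \eqref{R3} for $T_1$ and $T_2$. The relation for $T_3$ is $\sqrt x$ times the adjoint of the one for $T_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{exotic}]
Lemma \ref{Vrel} gives a $*$-homomorphism $B\to\C(S^3_q)$ sending $U$ to $V$. We construct its inverse.

The element $u\in B$ is a self-adjoint unitary. Define in $B$
\[
e=\tfrac12(1-u),\qquad w=U_{3,1},\qquad v=U_{3,2},\qquad s=U_{3,3}.
\]
By \eqref{R2}, $eU_{a,b}=U_{a,b}$ if exactly one of $a,b$ equals $1$, and $eU_{a,b}=0$ otherwise. Taking adjoints and using \eqref{R1}, we see that $U_{a,b}e=U_{a,b}$ if exactly one of $a,b$ equals $3$, and $U_{a,b}e=0$ otherwise.

Now cut the unitarity relations down by $e$ and $1-e$. The three columns give $w^*w=e$, $v^*v=e$ and $s^*s=1-e$. The last row gives $ww^*=e$ and $vv^*+ss^*=1-e$. So \eqref{CK} holds in $B$, and we obtain a $*$-homomorphism $\C(S^3_q)\to B$.

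The $(3,3)$ entries of \eqref{R3} for $T_1$ and $T_2$ read $U_{2,1}=wv^*$ and $U_{2,2}=ss^*-x\,vv^*$. The remaining entries of $U$ are determined by \eqref{R1}. Hence $U$ is given by formula \eqref{V}, and the two homomorphisms are mutually inverse.

Thus $\C(\GG)\cong\C(S^3_q)$. The unitary $u=1-2e\neq1$ is a one-dimensional representation of $\GG$, whereas the only one-dimensional representation of $\SU_{q'}(2)$ is the trivial one.
\end{proof}

We have not classified all compact quantum group structures on $\C(S^3_q)$. We also do not know whether the assumption on $A$ in the first statement of Theorem \ref{product} can be removed.

\end{document}
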